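\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}

\title[Singular characteristics of contact type]{Singular characteristics of contact type:\\ Sobolev regularity, global propagation, and uniqueness}
\author{Claude}
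\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider time-dependent Hamilton--Jacobi equations with a $C^2$ Tonelli Hamiltonian of contact type. Cai, Cheng and Shi showed that the intrinsic characteristic from a cut point is locally $1/2$-H\"older and is singular for a short time. We prove that it belongs to $H^1$, and that every $H^1$ curve occurs as an arc of such a characteristic. Iterating the construction produces Lipschitz curves, the strict singular characteristics. Our main theorem says that every strict singular characteristic from a cut point is singular at all later times, and it gives a lower bound for the strength of the singularity. This answers a question of Cannarsa, Cheng, Hong and Wang. The theorem is false for generalized characteristics, already in space dimension two. Finally, for $C^3$ Hamiltonians the strict singular characteristic from a singular point is unique in space dimension at most two. In every higher dimension uniqueness can fail, which answers a question of Khanin and Sobolevski.
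\end{abstract}
\maketitle

\section{Introduction}

This paper is about the curves that carry the singularities of the viscosity solution of
\begin{equation}\label{HJe}\tag{HJ$_e$}
 \partial_tu+H(t,x,D_xu,u)=0\quad\text{in }(0,\infty)\times M,\qquad u(0,\cdot)=\phi.
\end{equation}
Here $M$ is a closed connected Riemannian manifold of dimension $m$, and $H$ is a $C^2$ contact Tonelli Hamiltonian as in Section~\ref{sec:prelim}. We write $\Sing(u)$ for the set where $u$ is not differentiable, and $\Cut(u)\supset\Sing(u)$ for the set of points from which no calibrated curve starts.

Cai, Cheng and Shi \cite{CCS} attach to each point $(s,x)$ an \emph{intrinsic singular characteristic} $y^x$, defined on a short time interval. They prove that $y^x$ is continuous, that it is locally $1/2$-H\"older for $t>s$, and that it is singular for $t>s$ when $(s,x)\in\Cut(u)$ \cite[Theorems 3.4 and 3.7]{CCS}. Its initial velocity is $H_p(s,x,p^\#,u)$, where $(q^\#,p^\#)$ minimizes $q+H(s,x,p,u)$ over $D^+u(s,x)$. A locally Lipschitz curve that obeys this law at almost every time,
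\begin{equation}\label{SC}\tag{SC}
 \dot\gamma(t)=H_p\bigl(t,\gamma(t),p^\#(t,\gamma(t)),u(t,\gamma(t))\bigr),
\end{equation}
is called a \emph{strict singular characteristic}. The name does not presuppose that the curve is singular. Such curves are particular \emph{generalized characteristics}, that is, solutions of
\begin{equation}\label{GC}\tag{GC}
 \dot\gamma(t)\in\co H_p\bigl(t,\gamma(t),D_x^+u(t,\gamma(t)),u(t,\gamma(t))\bigr)\quad\text{a.e.}
\end{equation}

Local propagation of singularities along solutions of \eqref{GC} goes back to Albano and Cannarsa \cite{AC}. Global propagation is known for Hamiltonians quadratic in the momentum \cite{ACNS,CMS,Albano,Magnetic}. For general Hamiltonians one obtains global singular curves by concatenating intrinsic characteristics \cite{CC17,CCF,CHZ}, but these curves depend on the time step. Equation \eqref{SC} was studied in \cite{KS,SA}, and its variational theory is due to Cannarsa, Cheng, Hong and Wang \cite{CCHW}. For weak KAM solutions they show that some solution of \eqref{SC} from a singular point stays singular for a short time, and that every solution from a cut point is singular on a dense set of times. They leave global propagation for general Tonelli Hamiltonians as an open problem \cite[Section 1.5]{CCHW}. The larger set $\Cut(u)$ is invariant under \eqref{GC} in the non-contact case \cite{CCHW,Touching}. A sequel on \eqref{SC} in the contact case is announced in \cite{CCS}; we have not seen it.

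Uniqueness for \eqref{SC} was raised by Khanin and Sobolevski \cite[Section 3.2]{KS} and is listed as open in the survey \cite{CH}. It is known for quadratic Hamiltonians, in one space dimension \cite{Dafermos}, and at noncritical singular points of stationary equations in the plane \cite{CC21}.

\medskip
\noindent\textbf{Main results.}
\begin{itemize}[leftmargin=*]
\item \emph{Global propagation (Proposition~\ref{prop:exist}, Theorem~\ref{thm:main}).} A strict singular characteristic starts from every point and exists for all later times. Every such curve issued from a cut point lies in $\Sing(u)$ at every later time. The assumptions are exactly those of \cite{CCS}, and weak KAM solutions are a special case. If $H\in C^3$, the strength of the singularity decays at most exponentially on compact time intervals.

\item \emph{Exact regularity of intrinsic characteristics (Theorem~\ref{thm:H1}, Proposition~\ref{prop:allH1}).} The curve $y^x$ is absolutely continuous and $\int_s^t|\dot y^x|^2\le C(t-s)$. Conversely, every $H^1$ curve in $\R^{m-1}$ is an arc of an intrinsic characteristic for $H=|p|^2/2$ in $\R^m$.

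\item \emph{Failure of propagation for \eqref{GC} (Theorem~\ref{thm:GC}).} For $m\ge2$ and a smooth Hamiltonian $H(p)$, a generalized characteristic can start at a singular point and reach a point of differentiability.

\item \emph{Uniqueness and dimension (Theorems~\ref{thm:nonunique} and~\ref{thm:unique}).} For $m\ge3$ and a smooth $H(p)$, two different solutions of \eqref{SC} can start at the same singular point. For $m\le2$ and $H\in C^3$ this cannot happen, so \eqref{SC} defines a forward flow on $\Sing(u)$.
\end{itemize}
We do not decide uniqueness for $m=2$ at cut points where $u$ is differentiable. Our examples have Lipschitz initial data, and they say nothing about uniqueness of vanishing viscosity limits of trajectories.

The proof of propagation compares $u$ with the backward fundamental solution whose vertex lies on the curve. Their difference is related to the excess action of \cite{SA}. The new point is that this difference controls the strength of the singularity in two ways, once with an additive error and once with a multiplicative error. Both counterexamples come from one spiral in the plane, along which the Hessian of a cubic function stretches a transversal vector by an unbounded factor. The loss of contraction for gradient flows in non-Euclidean norms \cite{OS} is a related phenomenon.

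Section~\ref{sec:prelim} recalls what we need from \cite{CCS} and \cite{CCHW}. Section~\ref{sec:prop} proves the regularity and propagation theorems. Section~\ref{sec:sharp} contains the examples and the uniqueness theorem. The spiral is constructed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Contact fundamental solutions}
Let $L\in C^2(\R\times TM\times\R)$ be strictly convex in $v$, with Legendre transform $H\in C^2$. As in \cite{CCS}, we assume on compact time intervals that
\[
 \theta_0(|v|)-c_0\le L(t,x,v,0)\le\theta_1(|v|)+c_1,\qquad |L_u|\le K,\qquad |L_t|\le C_1+C_2L,
\]
with $\theta_0,\theta_1$ superlinear. Then $H_{pp}>0$ and $|H_u|\le K$. For a curve $\xi$, let $u_\xi$ denote a solution of $\dot u_\xi=L(\cdot,\xi,\dot\xi,u_\xi)$. The datum $\phi$ is bounded and lower semicontinuous, and $u$ is given by Herglotz' principle \cite{CCJWY}:
\[
 u(t,x)=\inf\{u_\xi(t):\xi(t)=x,\ u_\xi(0)=\phi(\xi(0))\}.
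\]
For $s<t$ put
\[
 B(s,t,x,y,r)=\sup\{u_\xi(s):\xi(s)=x,\ \xi(t)=y,\ u_\xi(t)=r\}.
\]
In the notation of \cite{CCS} this is $r-\breve h(s,t,x,y,r)$. By \cite[Proposition 2.2]{CCS},
\begin{equation}\label{eq:dom}
 u(s,x)\ge B(s,t,x,y,u(t,y)).
\end{equation}

We fix a compact interval $I\subset(0,\infty)$ and compute in the charts of a finite atlas. Positive constants $c,C$ may depend on $I$, $H$ and $u$. We let $\omega$ be a concave modulus of continuity for $H_{pp}$ on a sufficiently large compact set, with $\omega(\tau)\ge\tau$. If $H_{pp}$ is locally Lipschitz, we take $\omega$ linear.

\begin{Pro}\label{prop:kernel}
Given $R,S>0$, there is $\tau_0>0$ such that the following holds for $s,t\in I$, $0<\tau:=t-s\le\tau_0$, $|x-y|\le R\tau$ and $|r|\le S$. The supremum defining $B$ is attained by a unique curve. Its lift $(X,P,U)$ stays in a fixed compact set and solves
\[
 \dot X=H_p,\qquad \dot P=-H_x-H_uP,\qquad \dot U=P\cdot H_p-H.
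\]
The function $B$ is $C^2$, the terminal momentum $\mathbf p(s,t,x,y,r)=P(t)$ is $C^1$, and
\begin{enumerate}
\item $B_x=P(s)$ and $B_s+H(s,x,B_x,B)=0$;
\item $\mathbf p_yv\cdot v\ge c|v|^2/\tau$ for all $v$, $|\mathbf p_t|\le C/\tau$ and $|\mathbf p_r|\le C$;
\item $B_{xx}^{-1}=-\tau\bigl[H_{pp}(s,x,B_x,B)+O(\omega(\tau))\bigr]$.
\end{enumerate}
\end{Pro}
\begin{proof}
Everything except (iii) is in \cite[Proposition A.2, its proof, and Remark A.3]{CCS}. For (iii), differentiate the lift with respect to its terminal momentum $p$. The linearized system gives $P_p=\mathrm{Id}+O(\tau)$ and $X_p,U_p=O(\tau)$. Hence $X_p(s)=-\int_s^tH_{pp}+O(\tau^2)$. Differentiating $B_x=P(s)$ gives $B_{xx}X_p(s)=P_p(s)$. Since the lift varies by $O(\tau)$ on $[s,t]$, (iii) follows.
\end{proof}

By \cite[Theorems 3.2 and 3.4, Lemma A.7]{CCS} there is $t_\phi>0$ with the following property. For $s,t\in I$ and $0<t-s\le t_\phi$, the function $y\mapsto B(s,t,x,y,u(t,y))$ has a unique maximizer $y^x(t)$. With $y^x(s)=x$, this is the intrinsic characteristic. It is continuous, and
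\begin{equation}\label{eq:isc}
 |y^x(t)-x|\le C(t-s),\qquad \mathbf p\bigl(s,t,x,y^x(t),u(t,y^x(t))\bigr)\in D_x^+u(t,y^x(t)).
\end{equation}

\subsection{Semiconcavity and strict singular characteristics}
We use the following facts from \cite[Chapter 3]{CS} and \cite[Section 2]{CCS}. The solution $u$ is locally Lipschitz for $t>0$, and for $(q,p)\in D^+u(t,x)$,
\begin{equation}\label{eq:sc}
 u(t',x')\le u(t,x)+q(t'-t)+p\cdot(x'-x)+C(|t'-t|^2+|x'-x|^2).
\end{equation}
The map $D^+u$ has closed graph, its spatial projection is $D_x^+u$, and $D^+u=\co D^*u$. On the set $D^*u$ of reachable gradients one has $q+H=0$. A Lipschitz curve is calibrated exactly when $\frac d{dt}u(t,\gamma(t))=L(t,\gamma,\dot\gamma,u(t,\gamma))$ almost everywhere.

When the point $(t,x)$ is clear, we abbreviate $H(t,x,p,u(t,x))$ to $H(p)$, and likewise for $L$. We measure the strength of a singularity by
\[
 \E(t,x)=-\min_{(q,p)\in D^+u(t,x)}\{q+H(p)\}=-q^\#-H(p^\#).
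\]
The minimizer is unique by strict convexity. The function $\E$ is nonnegative, locally bounded and upper semicontinuous, and $\Sing(u)=\{\E>0\}$. Put
\[
 b(p,P)=H(p)-H(P)-H_p(P)\cdot(p-P).
\]
Write $(q^\#,p^\#)=\sum_i\lambda_i(q^i,p^i)$ as a convex combination of at most $m+2$ reachable gradients. Then $\E=\sum_i\lambda_iH(p^i)-H(p^\#)$, and so for every $P$
\begin{equation}\label{eq:var}
 \sum_i\lambda_ib(p^i,P)=\E+b(p^\#,P).
\end{equation}

The next lemma is the contact form of the energy-dissipation characterization in \cite{CCHW}.

\begin{Lem}\label{lem:EDI}
For a locally Lipschitz curve $\gamma$ the following are equivalent.
\begin{enumerate}
\item $\gamma$ solves \eqref{SC} almost everywhere.
\item $L_v(\dot\gamma(t))\in D_x^+u(t,\gamma(t))$ for almost every $t$.
\item $u(t_2,\gamma(t_2))-u(t_1,\gamma(t_1))\ge\int_{t_1}^{t_2}\{L(\dot\gamma)-\E(t,\gamma)\}\,dt$ whenever $t_1<t_2$.
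\end{enumerate}
In this case equality holds in \textup{(iii)}, and the right derivative of $\gamma$ exists and satisfies \eqref{SC} at every time before the final one.
\end{Lem}
\begin{proof}
Consider a time at which $\gamma$ and $u(\cdot,\gamma)$ are differentiable. Applying \eqref{eq:sc} on both sides of it gives $\frac d{dt}u=q+p\cdot\dot\gamma$ for every $(q,p)\in D^+u$. By Fenchel's inequality, $\frac d{dt}u-L(\dot\gamma)\le q+H(p)$, with equality exactly when $p=L_v(\dot\gamma)$. Thus $\frac d{dt}u\le L-\E$. Equality holds if and only if $L_v(\dot\gamma)=p^\#$, and also if and only if $L_v(\dot\gamma)\in D_x^+u$. This proves the equivalences and the equality.

Let $v$ be a limit of right difference quotients of $\gamma$ at $t$. From (iii), \eqref{eq:sc}, Jensen's inequality and the upper semicontinuity of $\E$ we get $q^\#+p^\#\cdot v\ge L(v)-\E$ at $(t,\gamma(t))$. That is, $p^\#\cdot v\ge L(v)+H(p^\#)$, which forces $v=H_p(p^\#)$.
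\end{proof}

\section{Intrinsic characteristics and global propagation}\label{sec:prop}
\subsection{Sobolev regularity}

\begin{The}\label{thm:H1}
Decrease $t_\phi$ if necessary. For $s,t\in I$ with $0<t-s\le t_\phi$, the curve $y^x$ belongs to $H^1([s,t],M)$ and
\[
 \int_s^t|\dot y^x(r)|^2\,dr\le C(t-s).
\]
In particular, $y^x$ has finite length and is $1/2$-H\"older on the closed interval $[s,t]$.
\end{The}
\begin{proof}
Write $y=y^x$, and let $P(r)$ be the momentum in \eqref{eq:isc} at time $r$. Choose $q(r)$ with $(q(r),P(r))\in D^+u(r,y(r))$. The function $q$ is bounded.

Let $s<r<r'\le t$ with $r'-r\le\tau:=r-s$, and let $\Delta$ denote increments from $r$ to $r'$. Adding \eqref{eq:sc} at the two points gives
\[
 \Delta q\,\Delta r+\Delta P\cdot\Delta y\le C(\Delta r^2+|\Delta y|^2).
\]
The domain in Proposition~\ref{prop:kernel} is convex in its terminal variables. Integrating (ii) of that proposition along a segment, and using that $u$ is Lipschitz, we get
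\[
 \Delta P\cdot\Delta y\ge\frac c\tau|\Delta y|^2-\frac C\tau\Delta r|\Delta y|-C(\Delta r+|\Delta y|)|\Delta y|.
\]
For small $t_\phi$, Young's inequality therefore yields
\[
 \frac{|\Delta y|^2}{\Delta r}\le C_*(r-s)\bigl(q(r)-q(r')\bigr)+C\Delta r
\]
with a fixed constant $C_*>0$. Sum this over a partition $(r_i)$ of $[s+\delta,t]$ with mesh less than $\delta$. Summation by parts bounds $\sum_i(r_i-s)(q(r_i)-q(r_{i+1}))$ by $2(t-s)\sup|q|$. Hence the piecewise linear interpolants of $y$ have Dirichlet energy at most $C(t-s)$. They converge uniformly to $y$ as the mesh tends to zero, so the same bound holds for $y$ on $[s+\delta,t]$. Finally let $\delta\downarrow0$.
\end{proof}

\subsection{Strict singular characteristics}
The following construction is that of \cite[Section 4]{CCHW}, carried over to \eqref{HJe}.

\begin{Pro}\label{prop:exist}
From every $(s,x)\in(0,\infty)\times M$ there starts a strict singular characteristic defined on $[s,\infty)$.
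\end{Pro}
\begin{proof}
Solutions of \eqref{SC} can be concatenated, so it suffices to work on $I=[s,s+1]$. Let $h=1/n\le t_\phi$, $t_k=s+kh$ and $x_0=x$. Let $x_{k+1}$ be the value at $t_{k+1}$ of the intrinsic characteristic from $(t_k,x_k)$. Join consecutive points by the optimal curves of Proposition~\ref{prop:kernel}. The resulting curves $\gamma_n$ are equi-Lipschitz.

By \eqref{eq:isc}, the terminal momentum $p$ of the arc on $[t_k,t_{k+1}]$ belongs to a pair $(q,p)\in D^+u(t_{k+1},x_{k+1})$. On this arc $\dot\gamma_n=v+O(h)$, where $v=H_p(p)$ is evaluated at $(t_{k+1},x_{k+1})$. Since $q+p\cdot v=q+H(p)+L(v)$, inequality \eqref{eq:sc} gives
\[
 u(t_{k+1},x_{k+1})-u(t_k,x_k)\ge\int_{t_k}^{t_{k+1}}L(\dot\gamma_n)\,dt-h\,\E(t_{k+1},x_{k+1})-Ch^2.
\]
Sum over $k$ and pass to a uniformly convergent subsequence. The action is lower semicontinuous, and $\E$ is bounded and upper semicontinuous. So the limit satisfies Lemma~\ref{lem:EDI}(iii).
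\end{proof}

\subsection{Propagation of singularities}
Let $R_0$ bound the speed of all strict singular characteristics on $I$. For a vertex $(T,y)\in I\times M$ and $t<T$ in $I$, define
\[
 \tau=T-t,\qquad \psi(t,x)=B(t,T,x,y,u(T,y)),\qquad g=u-\psi.
\]
By \eqref{eq:dom}, $g\ge0$. By Proposition~\ref{prop:kernel}(i), $\psi$ is a classical solution of the equation in a cone behind the vertex.

\begin{Lem}\label{lem:gap}
There is $\tau_0>0$, independent of the vertex, such that for $0<\tau\le\tau_0$ and $|x-y|\le R_0\tau$ one has $g(t,x)\le C\tau$ and
\begin{align}
 \E(t,x)&\le\frac{g(t,x)}\tau+C\tau,\label{eq:add}\\
 \E(t,x)&\le\bigl(1+C\omega(\tau)\bigr)\frac{g(t,x)}\tau.\label{eq:mult}
\end{align}
\end{Lem}
\begin{proof}
Put $L^0=L(T,y,\cdot,u(T,y))$. Position, velocity, momentum and scalar value vary by $O(\tau)$ along an optimal lift. Hence, uniformly for bounded $V$,
\begin{equation}\label{eq:frozen}
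\begin{aligned}
 \psi(t,y-\tau V)&=u(T,y)-\tau L^0(V)+O(\tau^2),\\
 D_x\psi(t,y-\tau V)&=DL^0(V)+O(\tau).
\end{aligned}
\end{equation}
In particular $g(t,x)\le C\tau$. Write $x=y-\tau V$ and apply \eqref{eq:sc} at $(t,x)$, with $(q^\#,p^\#)$ and $(t',x')=(T,y)$. This gives
\[
 g(t,x)\ge\tau\bigl(L^0(V)-q^\#-p^\#\cdot V\bigr)-C\tau^2\ge\tau\E(t,x)-C\tau^2,
\]
by Fenchel's inequality and the local Lipschitz continuity of $H$. Thus \eqref{eq:add} holds.

For \eqref{eq:mult}, put $P=D_x\psi(t,x)$. By \eqref{eq:frozen} there is a fixed $\ell$ such that, for small $\tau$, both $P$ and $D_x^+u(t,x)$ lie in the ball $\{|p|<\ell\}$. Choose $R>R_0$ such that $L^0(V)-p\cdot V\ge L^0(0)+1$ whenever $|V|=R$ and $|p|\le\ell$. For $|p|<\ell$ define
\[
 G(p)=\max_{|z-y|\le R\tau}\{\psi(t,z)-p\cdot z\}.
\]
For small $\tau$, the function being maximized is strictly concave by Proposition~\ref{prop:kernel}(iii), and its maximizer $z(p)$ is interior by \eqref{eq:frozen}. Therefore $G$ is $C^2$, $DG(p)=-z(p)$, and $z(P)=x$. Moreover $z(p)-x$ and $\psi(t,z(p))-u(t,x)$ are $O(\tau)$, so
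\begin{equation}\label{eq:G}
 D^2G(p)=-\bigl(D_x^2\psi(t,z(p))\bigr)^{-1}=\tau\bigl[H_{pp}(t,x,p,u(t,x))+O(\omega(\tau))\bigr].
\end{equation}

Let $p\in D_x^+u(t,x)$. Using $\psi\le u$, then \eqref{eq:sc}, and then $|z(p)-x|\le C\tau|p-P|$, we find
\[
 G(p)\le u(t,z(p))-p\cdot z(p)\le u(t,x)-p\cdot x+C\tau^2|p-P|^2.
\]
Since $G(P)=\psi(t,x)-P\cdot x$ and $DG(P)=-x$, this reads
\[
 G(p)-G(P)-DG(P)\cdot(p-P)\le g(t,x)+C\tau^2|p-P|^2.
\]
By \eqref{eq:G} and Taylor's formula, the left side is at least $\tau b(p,P)-C\tau\omega(\tau)|p-P|^2$. As $b(p,P)\ge c|p-P|^2$, we obtain
\[
 \tau\bigl(1-C\omega(\tau)\bigr)b(p,P)\le g(t,x).
\]
Take $p=p^i$, average, and use \eqref{eq:var}. This proves \eqref{eq:mult}.
\end{proof}

\begin{The}[Global propagation]\label{thm:main}
Let $\gamma$ be any strict singular characteristic, and put $\E_\gamma(t)=\E(t,\gamma(t))$. Let $t_1<t_2$ be times in $I$ at which $\gamma$ is defined.
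\begin{enumerate}
\item For every $\varepsilon>0$ there is $c_\varepsilon>0$, independent of $\gamma,t_1,t_2$, such that
\[
 \E_\gamma(t_2)\ge c_\varepsilon\,\E_\gamma(t_1)^{1+\varepsilon}.
\]
\item If $H_{pp}$ is locally Lipschitz, then $\E_\gamma(t_2)\ge e^{-C(t_2-t_1)}\E_\gamma(t_1)$.
\item If $(s,\gamma(s))\in\Cut(u)$, then $(t,\gamma(t))\in\Sing(u)$ for every $t>s$.
\end{enumerate}
\end{The}
\begin{proof}
Take a vertex $(T,\gamma(T))$ on the curve. For $0<\tau\le\tau_0$ write $g(t)=g(t,\gamma(t))$. By Lemma~\ref{lem:EDI} and the equation for $\psi$, almost everywhere
\[
 \dot g=L(t,\gamma,\dot\gamma,u)-\E_\gamma+H(t,\gamma,D_x\psi,\psi)-D_x\psi\cdot\dot\gamma\ge-\E_\gamma-Kg.
\]
The last step uses $|H_u|\le K$ and Fenchel's inequality. Put $\beta(t)=g(t)/\tau$, which is bounded. Integrating up to $T$, where $g$ tends to zero, and using upper semicontinuity, we get
\begin{equation}\label{eq:end}
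 \limsup_{t\uparrow T}\beta(t)\le\E_\gamma(T).
\end{equation}
Furthermore $\dot\beta\ge(\beta-\E_\gamma)/\tau-K\beta$. Inserting \eqref{eq:add} and \eqref{eq:mult} in turn gives
\begin{equation}\label{eq:two}
 \dot\beta\ge-C,\qquad \dot\beta\ge-C\frac{\omega(\tau)}\tau\beta.
\end{equation}

If $\omega$ is linear, then \eqref{eq:end}, the second inequality in \eqref{eq:two} and \eqref{eq:mult} give $\E_\gamma(t)\le e^{C\tau}\E_\gamma(T)$. Subdividing $[t_1,t_2]$ proves (ii).

In general, let $0<\sigma\le\tau_0$ and $0<\delta<1$. Use the first inequality in \eqref{eq:two} for $\tau\le\sigma$ and the second for $\tau\ge\sigma$. Since $\omega(0+)=0$, we obtain for all $\tau\le\tau_0$
\[
 \beta(t)\le\bigl(\E_\gamma(T)+C\sigma\bigr)\exp\Bigl(C\int_\sigma^{\tau_0}\frac{\omega(r)}r\,dr\Bigr)\le C_\delta\bigl(\E_\gamma(T)+\sigma\bigr)\sigma^{-\delta}.
\]
Choose $\sigma=\min\{\E_\gamma(T),\tau_0\}$ if $\E_\gamma(T)>0$, and let $\sigma\downarrow0$ otherwise. As $\E$ is bounded, \eqref{eq:mult} yields
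\[
 \E_\gamma(t)\le C_\delta\,\E_\gamma(T)^{1-\delta}\qquad(0<T-t\le\tau_0).
\]
The number $\tau_0$ does not depend on $\delta$. Fix an integer $n\ge|I|/\tau_0$, cut $[t_1,t_2]$ into $n$ equal parts, and choose $\delta$ with $(1-\delta)^{-n}=1+\varepsilon$. This proves (i).

Finally, suppose $\E_\gamma(t)=0$ for some $t>s$. By (i) with $I=[s,t]$, the function $\E_\gamma$ vanishes on $[s,t]$. By Lemma~\ref{lem:EDI}, $\gamma$ is calibrated on this interval, so $(s,\gamma(s))\notin\Cut(u)$. This proves (iii).
\end{proof}

\begin{Rem}
Let $\phi$ be a weak KAM solution of $H(x,D\phi)=c[H]$ for a $C^2$ Tonelli Hamiltonian. Then $u=\phi-c[H]t$ solves \eqref{HJe}, and \eqref{SC} is the equation studied in \cite{CCHW}. So Theorem~\ref{thm:main}(iii) answers the question in \cite[Section 1.5]{CCHW} affirmatively.
\end{Rem}

\section{Sharpness and the uniqueness problem}\label{sec:sharp}
\subsection{Concave solutions}
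Our examples live in a bounded part of $(0,\infty)\times\R^m$, and their Hamiltonians $H(p)$ are smooth with Hessian between two positive multiples of the identity. As in \cite[Remark 3.5]{CCS}, they transfer to a large flat torus. One extends the initial datum from a large ball to a periodic Lipschitz function and uses the finite speed of propagation in the Hopf--Lax formula. Examples in higher dimensions follow by adding variables on which $u$ does not depend. The symmetric pairs of slopes in part (ii) of the next lemma are also borrowed from that remark.

\begin{Lem}\label{lem:env}
Let $H_0$ be such a Hamiltonian on $\R^n$. Let $\mathcal L$ be a compact family of affine functions $\ell(t,x)=qt+p\cdot x+\alpha$. Call $\ell\in\mathcal L$ active at a point if it attains $\min_{\mathcal L}$ there.
\begin{enumerate}
\item If $q+H_0(p)=0$ throughout $\mathcal L$, then $u=\min_{\mathcal L}\ell$ is a concave Lipschitz viscosity solution for $H_0$, and $D^+u$ is the convex hull of the active slopes.
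\item For any $\mathcal L$, there is a concave Lipschitz solution $u$ for $H(p,p')=H_0(p)+p'^2/2$ on $\R^{n+1}$ with the following property. If $\ell$ is active at $(t,x)$, then $(t,x,0)\in\Sing(u)$ and $(p,0)\in D_x^+u(t,x,0)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The formula for $D^+u$ is standard \cite[Section 3.4]{CS}. A minimum of solutions is a supersolution, and $u$ is a subsolution because $H_0$ is convex. For (ii), choose $\Lambda>\max_{\mathcal L}(q+H_0(p))$ and apply (i) to the functions
\[
 \ell(t,x)-\Lambda t\pm x'\sqrt{2(\Lambda-q-H_0(p))}.\qedhere
\]
\end{proof}

\begin{Pro}\label{prop:allH1}
Let $0<s<t_1<t_2$ and $y\in H^1([t_1,t_2],\R^n)$. There is a concave Lipschitz solution for $H=|p|^2/2$ on $\R^{n+1}$ whose intrinsic characteristic from $(s,0)$ equals $(y(t),0)$ on $[t_1,t_2]$.
\end{Pro}
\begin{proof}
Put $P(t)=y(t)/(t-s)$ and $k=2\,\mathcal M|\dot P|\,\mathcal M|\dot y|$, where $\mathcal M$ is the uncentered maximal function on $[t_1,t_2]$. Then $k\in L^1$. Define
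\begin{gather*}
 q(t)=-\int_{t_1}^tk,\qquad G(t)=\int_{t_1}^t(q+P\cdot\dot y),\\
 \ell_t(t',x)=G(t)+q(t)(t'-t)+P(t)\cdot(x-y(t)).
\end{gather*}
On the interval $J$ with endpoints $t\ne t'$ we have $k\ge2|J|^{-2}\int_J|\dot P|\int_J|\dot y|$. Hence
\[
 \ell_t(t',y(t'))-G(t')\ge\int_J|t'-r|k(r)\,dr-\int_J|\dot P|\int_J|\dot y|\ge0.
\]
So $\ell_t$ is active at $(t,y(t))$, and Lemma~\ref{lem:env}(ii) gives $u$ with $(P(t),0)\in D_x^+u(t,y(t),0)$. This says that $(y(t),0)$ maximizes the strictly concave function $z\mapsto u(t,z)-|z|^2/(2(t-s))$.
\end{proof}

The remaining two examples use the following curves, which are constructed in Appendix~\ref{app}. We identify $\R^2$ with $\mathbb C$.

\begin{Lem}\label{lem:spiral}
There is $\Theta\in C^\infty(\R^2)$ with $\frac12\mathrm{Id}\le D^2\Theta\le2\,\mathrm{Id}$ and
\[
 \Theta(\zeta)=\tfrac12|\zeta|^2+\tfrac16\re\zeta^3\quad\text{near }0.
\]
There are continuous curves $a,z:[0,r_0]\to\R^2$, vanishing at $0$ and smooth on $(0,r_0]$, such that with $A=D^2\Theta(a)$ and $N=Az\cdot z$,
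\begin{enumerate}
\item $c|r^2-\rho^2|\le|a(r)-a(\rho)|\le C|r-\rho|^{1/2}$;
\item $Az\cdot a'=0$ and $Az\cdot z'=-N$;
\item $ce^{-3/(2r)}\le N(r)\le Ce^{-3/(2r)}$;
\item each derivative of $a$, of $z/\sqrt N$ and of $\log N$ is bounded by a power of $1/r$.
\end{enumerate}
\end{Lem}

Below, $k$ denotes a sufficiently large fixed integer, and $r_0$ is decreased whenever needed. By (iii) and (iv), $|z'|+|z''|\le Cr^{-k}|z|$, and $z$ is smooth on $[0,r_0]$ and vanishes to infinite order at $0$.

\subsection{Generalized characteristics can leave the singular set}

\begin{The}\label{thm:GC}
Let $m=2$ and $H=\Theta$. There are a concave Lipschitz solution $u$ and a $C^1$ solution $\gamma:[s,T]\to\R^2$ of \eqref{GC} such that $(t,\gamma(t))\in\Sing(u)$ for $s\le t<T$, while $u$ is differentiable at $(T,\gamma(T))$.
\end{The}
\begin{proof}
For $\sigma=\pm1$ put $p^\sigma=a+\sigma z$. Let $\kappa=-\re(z^3)/(3N)=O(|z|)$, with $\kappa(0)=0$, and
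\[
 V=\tfrac{1+\kappa}2D\Theta(p^+)+\tfrac{1-\kappa}2D\Theta(p^-).
\]
We may assume $|\kappa|\le1/2$. Since $\Theta$ is a cubic polynomial near $0$,
\begin{gather*}
 \Theta(p^+)-\Theta(p^-)=2D\Theta(a)\cdot z+\tfrac13\re z^3,\\
 2z\cdot V=2D\Theta(a)\cdot z+\re z^3+2\kappa N.
\end{gather*}
The two right sides agree, so $\nu:=p^\sigma\cdot V-\Theta(p^\sigma)$ does not depend on $\sigma$. Also $D\Theta(p^+)-D\Theta(p^-)=2Az$. Together with Lemma~\ref{lem:spiral}(ii), this gives
\begin{equation}\label{eq:Y}
 Y^\sigma:=D\Theta(p^\sigma)-V=(\sigma-\kappa)Az,\qquad (p^\sigma)'\cdot Y^\sigma=-(1-\sigma\kappa)N\le-N/2.
\end{equation}

Let $\mu(\rho)=\exp(-e^{2/\rho})$, and fix $T>\int_0^{r_0}\mu$. Define
\[
 t(r)=T-\int_0^r\mu,\qquad \gamma(t(r))=-\int_0^rV\mu,\qquad U(r)=-\int_0^r\nu\mu,
\]
and $s=t(r_0)$. Then $\gamma$ is $C^1$ and $\dot\gamma(t(r))=V(r)$. Apply Lemma~\ref{lem:env}(i) to the family
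\[
 \ell_r^\sigma(t,x)=U(r)+p^\sigma(r)\cdot\bigl(x-\gamma(t(r))\bigr)-(t-t(r))\,\Theta(p^\sigma(r)),\qquad 0\le r\le r_0.
\]
Fix $r$ and $\sigma$, and drop the index $\sigma$. Then
\begin{equation}\label{eq:f}
 \ell_r\bigl(t(r'),\gamma(t(r'))\bigr)-U(r')=\int_r^{r'}f\mu\,d\rho,
\end{equation}
where $f(\rho)=\Theta(p(r))-\Theta(p(\rho))-(p(r)-p(\rho))\cdot V(\rho)$. We claim that \eqref{eq:f} is positive for $r'\ne r$.

First let $\rho>r$, and put $d=p(r)-p(\rho)$. By Lemma~\ref{lem:spiral}(i) and the flatness of $z$, we have $|d|\ge c\rho(\rho-r)$. By convexity, $f(\rho)\ge\frac14|d|^2+d\cdot Y(\rho)$. Moreover
\[
 d\cdot Y(\rho)\ge-C\rho^{-k}|z(\rho)|(\rho-r)^2.
\]
For $r\ge\rho/2$ this follows from Taylor's formula at $\rho$ and \eqref{eq:Y}. For $r<\rho/2$ it follows from $|d\cdot Y|\le C|z(\rho)|$. Hence $f(\rho)>0$ if $r_0$ is small, which proves the claim for $r'>r$.

Now let $\rho<r$. We have $f(r)=0$ and $f'(r)=-p'(r)\cdot Y(r)\ge N(r)/2$. Also $|f''|\le Cr^{-k}$ on $[r/2,r]$, and $f$ is bounded on $[0,r/2]$. Therefore
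\[
 f(\rho)\le-\tfrac12N(r)(r-\rho)+Cr^{-k}(r-\rho)^2\qquad(0\le\rho\le r).
\]
On $(0,r]$ we have $\mu'\ge e^{2/r}\mu$. For $0\le r'<r$, integration by parts gives
\[
 \int_{r'}^r(r-\rho)^2\mu\,d\rho\le e^{-2/r}\int_{r'}^r(r-\rho)^2\mu'\,d\rho\le2e^{-2/r}\int_{r'}^r(r-\rho)\mu\,d\rho.
\]
Since $r^{-k}e^{-2/r}=o(N(r))$, we obtain $\int_{r'}^rf\mu<0$ if $r_0$ is small. The claim follows.

Thus the active functions at $(t(r),\gamma(t(r)))$ are exactly $\ell_r^+$ and $\ell_r^-$. For $r>0$ they have different slopes, so the point is singular, and $\dot\gamma=V(r)$ satisfies \eqref{GC}. For $r=0$ they coincide, so $u$ is differentiable at $(T,\gamma(T))$.
\end{proof}

The endpoint is still a cut point, by the invariance result of \cite{Touching}. So that result cannot be improved from $\Cut(u)$ to $\Sing(u)$.

\subsection{Non-uniqueness in dimension three}

\begin{The}\label{thm:nonunique}
Let $m=3$ and $H(p,p')=\Theta^*(p)+p'^2/2$, where $\Theta^*$ is the Legendre transform of $\Theta$. There are a concave Lipschitz solution and two $C^1$ strict singular characteristics on an interval $[s,T]$ that start at the same singular point and differ at every time in $(s,T]$.
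\end{The}
\begin{proof}
We work on $[0,r_0]$ and translate time at the end. For $\sigma=\pm1$ and a constant $\Lambda$ to be chosen, put
\begin{gather*}
 x^0(t)=\int_0^ta,\qquad x^\sigma=x^0+\sigma z,\qquad p^\sigma=D\Theta(\dot x^\sigma),\qquad \pi=D\Theta(a),\\
 G(t)=\int_0^t\Theta(a)-\frac\Lambda2t^2.
\end{gather*}
With $h=t'-t$, define the affine functions
\begin{align*}
 \ell_t^\sigma(t',x)={}&G(t)+hG'(t)+\sigma\pi(t)\cdot\bigl(z(t)+hz'(t)\bigr)\\
 &+p^\sigma(t)\cdot\bigl(x-x^\sigma(t)-h\dot x^\sigma(t)\bigr).
\end{align*}
They form a compact family. We show that each $\ell_{t'}^\varsigma$ is active at $(t',x^\varsigma(t'))$, where its value is $G(t')+\varsigma\pi(t')\cdot z(t')$.

Put $X=x^0(t')-x^0(t)-ha(t)$, $Z=z(t)+hz'(t)$, and
\[
 \delta=p^\sigma(t)-\pi(t)=\sigma A(t)z'(t)+O(|z'(t)|^2).
\]
Then $\ell_t^\sigma(t',x^\varsigma(t'))-G(t')-\varsigma\pi(t')\cdot z(t')=S_1+S_2+S_3+S_4$, where
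\begin{align*}
 S_1&=G(t)+hG'(t)-G(t')+\pi(t)\cdot X,& S_2&=\varsigma(\pi(t)-\pi(t'))\cdot z(t'),\\
 S_3&=\delta\cdot X+\varsigma\delta\cdot(z(t')-Z),& S_4&=(\varsigma-\sigma)\,\delta\cdot Z.
\end{align*}
The constants in the following estimates do not depend on $\Lambda$.

Since $a$ is $1/2$-H\"older,
\[
 S_1=\frac\Lambda2h^2-\int_t^{t'}\bigl\{\Theta(a(r))-\Theta(a(t))-\pi(t)\cdot(a(r)-a(t))\bigr\}\,dr\ge\Bigl(\frac\Lambda2-C\Bigr)h^2.
\]

By Lemma~\ref{lem:spiral}(ii), $\pi'\cdot z=0$. If $|h|<t'/2$, Taylor's formula at $t'$ therefore gives $|S_2|\le C(t')^{-k}|z(t')|h^2\le Ch^2$. Otherwise $|S_2|\le C|z(t')|\le C(t')^2\le Ch^2$.

We have $|z(t')-Z|\le Ch^2$ and $|\delta|\le Ct^k$. If $|h|<t/2$, then $|X|\le Ct^{-k}h^2$. Otherwise $|X|\le C|h|$ and $|\delta|\le C|h|$. In both cases $|S_3|\le Ch^2$.

If $\varsigma=\sigma$, then $S_4=0$. If $\varsigma=-\sigma$, then $Az\cdot z'=-N$ gives, for small $r_0$,
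\[
 S_4=-2\sigma\delta\cdot z-2\sigma h\,\delta\cdot z'\ge2N-C|z'|^2|z|-C|z'|^4-h^2\ge-h^2,
\]
with all functions evaluated at $t$.

So the sum is nonnegative when $\Lambda$ is large. Apply Lemma~\ref{lem:env}(ii) with $H_0=\Theta^*$. The curves $\gamma^\sigma=(x^\sigma,0)$ lie in the singular set, and $L_v(\dot\gamma^\sigma)=(p^\sigma,0)\in D_x^+u(t,\gamma^\sigma(t))$. By Lemma~\ref{lem:EDI} both solve \eqref{SC}. Their difference $(2z(t),0)$ vanishes only at $t=0$.
\end{proof}

\subsection{Uniqueness in dimension two}

\begin{The}\label{thm:unique}
Let $m\le2$ and $H\in C^3$. From every point of $\Sing(u)$ there starts exactly one strict singular characteristic.
\end{The}
\begin{proof}
Let $\gamma_1,\gamma_2$ start at $(s,x)\in\Sing(u)$. They remain singular by Theorem~\ref{thm:main}, so it suffices to show that they agree for a short time. Write $u_j,\E_j,q_j,p_j$ for the values of $u,\E,q^\#,p^\#$ along $\gamma_j$, and $v_j=H_p(p_j)$ for the right derivative. Put
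\[
 w=\gamma_2-\gamma_1,\qquad \dot w=v_2-v_1,\qquad \varpi=p_1-p_2.
\]

Theorem~\ref{thm:main}(ii) and upper semicontinuity give $\E_j(t)\to\E(s,x)>0$ as $t\downarrow s$. By uniqueness of the minimizer, $p_j(t)\to p^\#(s,x)$. Choose coordinates in which $H_{pp}=\mathrm{Id}$ at this limit. We work on $[s,s+\eta]$, and $\epsilon$ denotes positive quantities that tend to zero with $\eta$. The constants $c,C$ do not depend on $\eta$. Thus $|w|,|\dot w|,|\varpi|\le\epsilon$ and $\E_j\ge c$.

By Theorem~\ref{thm:main}(ii) there is $C'>0$ such that both functions $\E_j(t)+C't$ are nondecreasing. Put $E(t)=\E_1(t)+\E_2(t)+(2C'+1)t$. For $t\le t'$ write $h=t'-t$, and let $\Delta$ denote increments from $t$ to $t'$. Then $h\le\Delta E$, and $\E_j(r)-\E_j(t)\le\Delta E$ for $r\in[t,t']$. Integrals without limits are over $[t,t']$.

\smallskip
\emph{Step 1. Oscillation of the velocities.}
Put $R_j=hq_j(t)+p_j(t)\cdot\Delta\gamma_j-\Delta u_j$. By \eqref{eq:sc}, $R_j\ge-Ch^2$. Freezing $H$ and $L$ at $(t,\gamma_j(t))$ in the equality of Lemma~\ref{lem:EDI}, we get
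\[
 R_j=\int\Bigl(\E_j(r)-\E_j(t)-\bigl\{H(p_j(t))+L(v_j(r))-p_j(t)\cdot v_j(r)\bigr\}\Bigr)dr+O(h^2).
\]
The expression in braces is at least $c|v_j(r)-v_j(t)|^2$. Hence
\begin{equation}\label{eq:osc}
 R_j\le Ch\Delta E,\qquad \int|v_j(r)-v_j(t)|^2\,dr\le Ch\Delta E.
\end{equation}

\smallskip
\emph{Step 2. The direction across the singular set.}
Write $Q=(q_1(t),p_1(t))=\sum_i\lambda_iQ^i$ as in \eqref{eq:var}, with $Q^i=(q^i,p^i)$. Taking $P=p_1(t)$ there shows that $\lambda_i|p^i-p_1(t)|\ge c$ for some $i$. For this $i$, both points $Q\pm\lambda_i(Q^i-Q)$ are convex combinations of the same reachable gradients, so they lie in $D^+u(t,\gamma_1(t))$. Their spatial parts are $p_1(t)\pm n$, with $|n|\ge c$.

Define $R^\pm$ like $R_1$, using these two points in place of $Q$. Then $R^\pm\ge-Ch^2$ and $R^++R^-=2R_1$, so $R^\pm\le Ch\Delta E$. By \eqref{eq:sc} at $(t,\gamma_1(t))$ and at $(t,\gamma_2(t))$,
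\begin{align*}
 u_2(t')-u_1(t')&\le R^\pm+(p_1(t)\pm n)\cdot w(t')+C(h^2+|w(t')|^2),\\
 u_1(t')-u_2(t')&\le R_2-p_2(t)\cdot w(t')+C(h^2+|w(t')|^2).
\end{align*}
Adding these gives, with a fixed constant $C_*$,
\[
 |n\cdot w(t')|\le\varpi(t)\cdot w(t')+C_*|w(t')|^2+Ch\Delta E.
\]
Set $d=\varpi\cdot w+C_*|w|^2$. The case $t'=t$, and then the general case, give
\begin{equation}\label{eq:n}
 |n\cdot w(t)|\le d(t)\le\epsilon|w(t)|,\qquad |n\cdot\Delta w|\le2d(t)+\epsilon|\Delta w|+Ch\Delta E.
\end{equation}
In particular $d\ge0$. Since $p_j=L_v(v_j)$, we also have
\begin{equation}\label{eq:A}
 \varpi=-A\dot w+O(|w|),\qquad A(r)=\int_0^1L_{vv}(r,\gamma_1,v_1+\theta\dot w,u_1)\,d\theta,\qquad |A-\mathrm{Id}|\le\epsilon.
\end{equation}
If $m=1$, then $d\ge0$ and \eqref{eq:A} give $w\dot w\le Cw^2$, and $w=0$ by Gronwall's lemma. From now on $m=2$.

\smallskip
\emph{Step 3. One time step.}
Suppose $0<|w(t)|\le h\le2|w(t)|$. Then $|w(r)-w(t)|\le\epsilon h$ on $[t,t']$. By \eqref{eq:n}, the vectors $n$ and $w(t)$ are almost orthogonal. They span the plane, so \eqref{eq:n} implies
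\begin{equation}\label{eq:plane}
 |\Delta w|\le C\bigl(d(t)+h^{-1}|w(t)\cdot\Delta w|+h\Delta E\bigr).
\end{equation}

Since $L_{vv}$ is Lipschitz, \eqref{eq:osc} shows that $A$ and $\dot w$ differ from their means over $[t,t']$ by at most $C\sqrt{h\Delta E}$ in $L^2$. Hence \eqref{eq:A} and the Cauchy--Schwarz inequality give
\begin{gather*}
 \int\varpi=-\Delta w+O(\epsilon|\Delta w|+h\Delta E),\\
 \int(|\dot w|+|\varpi|)\le C\bigl(|\Delta w|+h\sqrt{\Delta E}\bigr).
\end{gather*}
The second estimate bounds $|\int\varpi(r)\cdot(w(r)-w(t))\,dr|$ by $C(|\Delta w|^2+h^2\Delta E)$. As $|\Delta w|\le\epsilon h$ and $\int|w|^2\le Ch^2\Delta E$, we conclude that
\begin{equation}\label{eq:radial}
 w(t)\cdot\Delta w=-\int d+O(\epsilon h|\Delta w|+h^2\Delta E).
\end{equation}
Together, \eqref{eq:plane} and \eqref{eq:radial} give $h|\Delta w|\le C(hd(t)+\int d+h^2\Delta E)$. Inserting this into \eqref{eq:radial}, we find for small $\eta$
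\[
 |w(t')|^2-|w(t)|^2\le-\int d+\epsilon h\,d(t)+Ch^2\Delta E.
\]
Divide by $|w(t)|^2$ and use $\log(1+\xi)\le\xi$ to obtain
\begin{equation}\label{eq:step}
 \log\frac{|w(t')|^2}{|w(t)|^2}\le-\frac12\int\frac d{|w|^2}+\epsilon\frac{d(t)}{|w(t)|}+C\Delta E.
\end{equation}

\smallskip
\emph{Step 4. Summation.}
Suppose $w(T)\ne0$ for some $T\le s+\eta/2$. Let $s'$ be the last zero of $w$ before $T$, and take $t_0\in(s',T)$. Choose recursively
\[
 t_{i+1}\in\bigl[t_i+|w(t_i)|,\ t_i+2|w(t_i)|\bigr]
\]
so that $d/|w|^2$ at $t_{i+1}$ does not exceed its mean over this interval. Stop at the first index $J$ with $t_J\ge T$. It exists because $|w|$ has a positive minimum on $[t_0,T]$. All these intervals lie in $[s,s+\eta]$, since $|w|\le\epsilon\eta$.

Consecutive values $|w(t_i)|$ have ratio within $\epsilon$ of $1$. So for $1\le i\le J-2$ the interval used to choose $t_i$ lies in $[t_{i-1},t_{i+2}]$, and
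\[
 \frac{d(t_i)}{|w(t_i)|}\le2\int_{t_{i-1}}^{t_{i+2}}\frac d{|w|^2}.
\]
For $i=0$ and $i=J-1$ we use $d/|w|\le\epsilon$ instead. Sum \eqref{eq:step} over the intervals $[t_i,t_{i+1}]$. The terms containing $d(t_i)$ total at most $6\epsilon\int_{t_0}^{t_J}d/|w|^2+\epsilon$, and the integral is absorbed by the negative terms. Since $E$ is bounded,
\[
 |w(T)|\le2|w(t_J)|\le C|w(t_0)|,
\]
with $C$ independent of $t_0$. Letting $t_0\downarrow s'$ gives $w(T)=0$, a contradiction.
\end{proof}

\appendix
\section{Construction of the spiral}\label{app}
\subsection*{Proof of Lemma~\ref{lem:spiral}}
Multiplying the cubic term by a cutoff $\chi(\zeta/\delta)$, with $\delta$ small, gives $\Theta$. Near the origin,
\[
 D^2\Theta(\zeta)\xi\cdot\xi=|\xi|^2+\re(\zeta\xi^2).
\]
Let $\Gamma$ be a primitive of $\Gamma'(\theta)=(2+\cos3\theta)e^{i\theta}$. It is $2\pi$-periodic and traces a strictly convex closed curve. Translate it so that the origin lies inside, and set
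\[
 a(r)=r^2\Gamma(\theta),\qquad \theta=r^{-3}.
\]
Then $a'=-3r^{-2}(2+\cos3\theta)e^{i\theta}+O(r)$.

The Minkowski gauge of the region bounded by $\Gamma$ is Lipschitz and equals $r^2$ at $a(r)$. This gives the lower bound in (i). For $\rho/2\le r<\rho$, the difference $|a(\rho)-a(r)|$ is at most $C\rho^2$ and at most $C\rho^{-2}(\rho-r)$. Their geometric mean gives the upper bound. For $r<\rho/2$ the bound $C\rho^2$ suffices.

Let $n$ be the positive multiple of $-iAa'$ with $An\cdot n=1$. Since $A=\mathrm{Id}+O(r^2)$, we have $n=ie^{i\theta}+O(r^2)$, and $An\cdot a'=0$ by construction. Define $N>0$, up to a constant factor, by
\[
 (\log N)'=-2+\re(a'n^2),
\]
and put $z=\sqrt N\,n$. Then $N=Az\cdot z$. Differentiating this identity gives
\[
 N'=2Az\cdot z'+\re(a'z^2)=2Az\cdot z'+N'+2N,
\]
which proves (ii). Next,
\[
 \re(a'n^2)=3r^{-2}(2+\cos3\theta)\cos3\theta+O(1)=r^{-2}\bigl(\tfrac32+6\cos3\theta+\tfrac32\cos6\theta\bigr)+O(1).
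\]
Since $r^{-2}\,dr=-\frac13\theta^{-2/3}\,d\theta$, the two oscillating terms have bounded primitives. Thus $\log N=-3/(2r)+O(1)$, which is (iii). Finally, $|Aa'|$ is comparable to $r^{-2}$, so (iv) follows by differentiating the formulas for $a$, $n$ and $(\log N)'$.\qed

\begin{thebibliography}{99}
\bibitem{Albano} P.~Albano, \emph{Global propagation of singularities for solutions of Hamilton--Jacobi equations}, J. Math. Anal. Appl. \textbf{444} (2016).
\bibitem{AC} P.~Albano and P.~Cannarsa, \emph{Propagation of singularities for solutions of nonlinear first order partial differential equations}, Arch. Ration. Mech. Anal. \textbf{162} (2002).
\bibitem{ACNS} P.~Albano, P.~Cannarsa, K.~T. Nguyen and C.~Sinestrari, \emph{Singular gradient flow of the distance function and homotopy equivalence}, Math. Ann. \textbf{356} (2013).
\bibitem{CCS} Q.~Cai, W.~Cheng and T.~Shi, \emph{Generalized Hamiltonian gradient flow of contact type II: singularities, cut locus, and controllability}, arXiv:2611.01911.
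\bibitem{CC17} P.~Cannarsa and W.~Cheng, \emph{Generalized characteristics and Lax--Oleinik operators: global theory}, Calc. Var. Partial Differential Equations \textbf{56} (2017).
\bibitem{CC21} P.~Cannarsa and W.~Cheng, \emph{Local singular characteristics on $\R^2$}, arXiv:2008.05985.
\bibitem{CCF} P.~Cannarsa, W.~Cheng and A.~Fathi, \emph{Singularities of solutions of time dependent Hamilton--Jacobi equations. Applications to Riemannian geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021).
\bibitem{CCHW} P.~Cannarsa, W.~Cheng, J.~Hong and K.~Wang, \emph{Variational construction of singular characteristics and propagation of singularities}, arXiv:2409.00961.
\bibitem{Magnetic} P.~Cannarsa, W.~Cheng, J.~Hong and W.~Wei, \emph{Global propagation of singularities for magnetic mechanical systems}, arXiv:2509.13433.
\bibitem{Touching} P.~Cannarsa, W.~Cheng, J.~Hong and W.~Wei, \emph{On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach}, arXiv:2609.02879.
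\bibitem{CCJWY} P.~Cannarsa, W.~Cheng, L.~Jin, K.~Wang and J.~Yan, \emph{Herglotz' variational principle and Lax--Oleinik evolution}, J. Math. Pures Appl. \textbf{141} (2020).
\bibitem{CMS} P.~Cannarsa, M.~Mazzola and C.~Sinestrari, \emph{Global propagation of singularities for time dependent Hamilton--Jacobi equations}, Discrete Contin. Dyn. Syst. \textbf{35} (2015).
\bibitem{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.
\bibitem{CHZ} C.~Chen, J.~Hong and K.~Zhao, \emph{Global propagation of singularities for discounted Hamilton--Jacobi equations}, arXiv:2106.01546.
\bibitem{CH} W.~Cheng and J.~Hong, \emph{Recent progress in generalized Hamiltonian gradient flow: Singularities}, arXiv:2605.04658.
\bibitem{Dafermos} C.~M. Dafermos, \emph{Generalized characteristics and the structure of solutions of hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{26} (1977).
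\bibitem{KS} K.~Khanin and A.~Sobolevski, \emph{On dynamics of Lagrangian trajectories for Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{219} (2016); arXiv:1211.7084.
\bibitem{OS} S.~Ohta and K.-T. Sturm, \emph{Non-contraction of heat flow on Minkowski spaces}, Arch. Ration. Mech. Anal. \textbf{204} (2012).
\bibitem{SA} T.~Str\"omberg and F.~Ahmadzadeh, \emph{Excess action and broken characteristics for Hamilton--Jacobi equations}, Nonlinear Anal. \textbf{110} (2014).
\end{thebibliography}
\end{document}
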